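# Period doubling and quasiperiodicity in the field equations of a driven magnetostrictive ribbon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the strain and magnetization model of a driven ribbon has both a period doubling cascade and a transition to quasiperiodic motion. All spatial modes are retained, and no material constant depends on the applied field. We take the symmetry preserving magnetoelastic coupling and a slow sinusoidal drive. In narrow windows of the field, the period map of the partial differential equations then converges to an explicit polynomial map. For an explicit class of materials, with no smallness condition on damping, coupling or relaxation rate, the limit is the odd cubic map. A sweep of the dc field gives an infinite cascade with Feigenbaum's ratio, and a symmetry restoring crisis. For weak damping, strong coupling and slow magnetization, the limit is a delayed logistic map. Raising the ac field then gives attracting quasiperiodic tori and, later, horseshoes.

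> A magnetostrictive ribbon can become chaotic in two ways, depending on whether the steady or the oscillating part of the magnetic field is varied. So far both routes have been explained by simulating a model with one spatial mode. Here we analyze the underlying field equations. A slow drive makes the strain rise in a burst once per cycle, and each burst changes the magnetization slightly. This shifts the phase of the ringing that follows and so sets the size of the next burst. Prompt feedback of this kind produces period doubling, and delayed feedback produces quasiperiodicity.

## I. Introduction

Period doubling and quasiperiodicity are the most familiar routes to chaos in driven oscillators. Their theory is well developed for maps, but in continuous media the evidence is almost entirely experimental or numerical. Magnetostrictive ribbons are a good test case because one system shows both routes. Vohra and coworkers found period doubling on varying a dc field and quasiperiodicity on varying the amplitude of an ac field [1].

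Sarmah and Ananthakrishna [2] proposed coupled field equations for strain and magnetization, and reproduced both routes numerically after a reduction to one mode. Three things separate those results from the field equations:

- The error of the truncation is not controlled.
- The cascade in the dc field uses a fitted law $\beta\approx1+10h_{dc}$ for an elastic constant.
- Projection on the fundamental mode gives the restoring terms $-\frac32\beta A^3+\frac58\Delta A^5$, while the reduced equation in [2] has both signs reversed.

Rigorous results for forced continua include the horseshoes of Holmes and Marsden for a weakly damped, weakly forced beam [3], and the strange attractors of Lu, Wang and Young for periodically kicked parabolic equations [4]. The work closest to ours is that of Berglund and Kunz [5], who obtained a nearly one dimensional Poincaré map for a particle in a slowly oscillating double well. Repeated cascades in a parametrically driven pendulum were found numerically by Kim and Lee [6]. Rescaling a return map to a polynomial limit is a standard idea in homoclinic bifurcation theory, where cubic limits also occur [7]. We know of no earlier proof, for a sinusoidally driven field equation, of an infinite cascade starting from the drive period.

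Here we work directly with the field equations of [2]. Section II derives one formula for their period map. Sections III and IV use it to obtain the cascade and the tori. An open set of materials shows both.

## II. A unified period map

### A. The model and the drive

With the symmetry preserving coupling ($p=1$ in [2]) the equations on $0<y<l$ are

$$\epsilon_{tt}=\partial_y^2\big[\tau_\epsilon\epsilon-2\beta\epsilon^3+\Delta\epsilon^5-\epsilon_{yy}+\gamma\epsilon_t-\xi\epsilon m^2\big],\tag{1}$$

$$m_t=-\Gamma\big[\tau_cm+m^3-m_{yy}-\xi\epsilon^2m-h(t)\big].\tag{2}$$

Here $h=h_{dc}+h_{ac}\sin\Omega t$, the constants $\gamma,\xi,\Gamma$ are positive, $\beta\ge0$, and $\Delta$ is arbitrary. Put $k=\pi/2l$, $c=\gamma k^2$, $T=2\pi/\Omega$ and $s=t/T$.

We impose $\epsilon=\epsilon_{yy}=0$ at $y=0$ and $\epsilon_y=\epsilon_{yyy}=0$ at $y=l$, so that the fundamental mode is $\sin ky$, as in [2]. For $m$ we use the natural conditions $m_y=0$ at both ends. Thus $\epsilon=\sum_{n\ \rm odd}x_n\sin nky$, and $m$ is a series in $\cos jky$ with $j$ even. The norm is the sum of the moduli of the Fourier coefficients, with $\dot x_n$ weighted by $(nk)^{-2}$. It satisfies $\|fg\|\le\|f\|\|g\|$. Solutions are understood through Duhamel's formula.

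There is a *flat state* $\epsilon=0$, $m=m_0(t)$, with $m_0$ uniform and periodic. We let $T\to\infty$ in one of two regimes.

**(F) Fast magnetization.** $\Gamma$ is fixed, $\tau_c\le0$, and $h>0$ at all times. As a function of $s$, $m_0$ converges with its derivatives to the positive root of $\tau_cm+m^3=h$. We put $r=\Gamma(\tau_c+3m_0^2)>0$.

**(S) Slow magnetization.** $g=\Gamma T$ is fixed, so $m_0(s)$ does not depend on $T$. We assume $\rho_0=\exp[-g\int_0^1(\tau_c+3m_0^2)ds]<1$ and put $r=0$.

With $q=\tau_\epsilon+k^2-\xi m_0^2$, Eq. (1) becomes

$$\ddot x_n+n^2c\dot x_n+n^2k^2[q+(n^2-1)k^2]x_n=n^2k^2N_n,\tag{3}$$

where $N_n$ are the coefficients of

$$N=2\beta\epsilon^3-\Delta\epsilon^5+\xi\epsilon(m^2-m_0^2).$$

For the limiting profile $m_0(s)$, the instantaneous growth rate of the first mode is

$$\lambda=-c/2+(c^2/4-k^2q)_+^{1/2}.$$

Let $\alpha$ denote the field being swept, either $h_{dc}$ or $h_{ac}$. We call a drive *admissible* if the following hold.

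- **(A1)** Each of $q$ and $k^2q-c^2/4$ has exactly two zeros per period, both simple.
- **(A2)** $q>(\gamma^2/2-8)k^2$ throughout.
- **(A3)** $\Lambda=\int_0^1\lambda\,ds>0$.
- **(A4)** $J=\int m_0\,\partial_\alpha m_0\,d\nu>0$.

Here $\nu$ is the probability measure with density proportional to $(k^2q-c^2/4)^{-1/2}$ on the underdamped interval $(s_-,s_+)$, where $k^2q>c^2/4$.

The strain peaks at the time $s_p$ at which $\lambda$ turns negative. We put the origin of time slightly before it, so that $0<s_p<s_-<s_+<1$, and write $t_p=Ts_p$ and $t_\pm=Ts_\pm$.

We write $X\lesssim Y$ if $|X|\le e^{o(T)}Y$, and $X\asymp Y$ if this holds both ways. We write $X\ll Y$ if $|X|\le e^{-a_0T}Y$ for some $a_0>0$. All estimates are uniform in $t\in[0,T]$.

### B. Linear response

For $n=1$ and $N=0$, the function $Y=e^{ct/2}x_1$ obeys $\ddot Y+(k^2q-c^2/4)Y=0$. Let $t_a$ and $t_b$ be the exact zeros of its coefficient near $t_+-T$ and $t_-+T$.

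By Sturm comparison, the solution vanishing at $t_a$ accumulates on $[t_a,t_b]$ the Prüfer angle $TI(\alpha)+o(T)$, where $I=\int_0^1(k^2q-c^2/4)_+^{1/2}ds$. The angle is continuous in $\alpha$, and $I'$ is a negative multiple of $J$. Hence there are values $\alpha_*(T)$, tending to the given $\alpha$, at which a solution $x_1=\varphi$ vanishes at both $t_a$ and $t_b$. We normalize $\varphi(0)=1$. The parity of the number of zeros can be prescribed, and therefore so can $\varsigma=\operatorname{sign}\varphi(T)$. From now on $m_0$ and $q$ refer to $\alpha_*$.

Define

$$\chi(t)=\varphi(t-T),\qquad \mathcal W=\varphi\dot\chi-\dot\varphi\chi,\qquad \psi=\varphi/\mathcal W .$$

Let $\lambda_\varphi=\lambda$ on $[0,t_-]$ and $\lambda_\varphi=-c-\lambda$ on $[t_-,T]$. Introduce the envelopes

$$\Phi=e^{\int_0^t\lambda_\varphi},\qquad \Psi=e^{-\int_t^T(c+\lambda_\varphi)},\qquad U=e^{\int_0^t\max(\lambda_\varphi,-c/2)},\qquad S=\Psi U .$$

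The maximum of $U$ is $U_p=U(t_p)\gg1$. We take $s_p$ so small that $U(T)\ll1$. The logarithmic derivative of $S$ is $c+2\lambda\ge0$ before $t_-$ and $-\lambda-c/2\le0$ after it. Its maximum is therefore $S(t_-)=E:=e^{\Lambda T}$.

**Lemma 1.**

(a) $|\varphi|+|\dot\varphi|\asymp\Phi$. Moreover $|\varphi|\asymp\Phi$ for $s$ in compact subsets of $[0,s_-)\cup(s_+,1]$.

(b) $|\chi|+|\dot\chi|\lesssim1/\Psi$ and $|\mathcal W|\asymp\Phi/\Psi$.

(c) $\psi\varphi$ has the sign $\varsigma$, and $\mathcal N=\int_0^T|\psi\varphi|dt\asymp E$. In the variable $s$, the measure $|\psi\varphi|dt/\mathcal N$ converges weakly to $\nu$.

(d) The propagator of the modes $n\ge3$ from $t'$ to $t$ is $\lesssim e^{-c(t-t')/2}$.

*Proof.* Freeze the coefficients on time intervals of large fixed length. This bounds the forward propagator of the first mode by $e^{\int\lambda}$ and the backward one by $e^{\int(c+\lambda)}$, in the sense of $\lesssim$.

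On an overdamped interval, $R=\dot Y/Y$ obeys $\dot R=(c^2/4-k^2q)-R^2$. The zero at $t_a$ makes $R$ positive on the first such interval, and the zero at $t_b$ makes it negative on the second. Away from the endpoints, $R$ therefore follows the positive and the negative square root respectively, up to $o(1)$. So $\dot\varphi/\varphi=\lambda+o(1)$ on the first interval and $-c-\lambda+o(1)$ on the second. Across the underdamped interval the two propagator bounds match, since $\lambda=-c/2$ there. This gives (a).

The same argument gives the bound on $\chi$ on $[t_+,T]$, and the backward bound extends it to $[0,t_+]$. Further,

$$\mathcal W(t)=\varphi(T)\,[c+2\lambda(0)+o(1)]\,e^{c(T-t)},$$

which completes (b).

It follows that $\psi\varphi$ is $\varsigma$ times a positive multiple of $Y^2$. Also $|\psi\varphi|\lesssim S$ everywhere, and $|\psi\varphi|\asymp S$ on compact subsets of $[0,s_-)$. Hence $\mathcal N\asymp E$. The function $Y$ is a semiclassical eigenfunction with $\hbar=1/T$, exponentially small outside $[s_-,s_+]$. Every limit of its phase space density is an invariant probability measure on the classical energy curve [8, Ch. 5]. By (A1) this curve is a single periodic orbit, so the limit in $s$ is $\nu$.

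For (d), condition (A2) makes the characteristic polynomial of each mode $n\ge3$ positive at $-c/2$. Its roots thus have real part below $-c/2$, and freezing applies to any finite set of modes. For large $n$, the generator is a bounded perturbation of $n^2k^2$ times a fixed stable matrix, which gives uniformity. ∎

### C. Nonlinear response

Sweep the field through the window

$$\alpha=\alpha_*+\mu\eta,\qquad \eta^{-1}=2\xi k^2\int_0^T|\psi\varphi|\,m_0\,\partial_\alpha m_0\,dt .$$

By (A4) and Lemma 1, $\eta>0$ and $\eta\asymp1/E$. The uniform magnetization at $\alpha$ is $\tilde m=m_0+\mu\eta\,\partial_\alpha m_0+O(\eta^2)$, and it is analytic in $\mu$. The deviation $b=m-\tilde m$ obeys

$$b_t=-\Gamma\big[(\tau_c+3\tilde m^2)b-b_{yy}+3\tilde mb^2+b^3-\xi\epsilon^2(\tilde m+b)\big].\tag{4}$$

Let $\Theta=e^{\theta T}$. The number $\theta>0$ is chosen last, much smaller than all the exponents $a_0$ that occur. Define two weights:

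- $W=U$ on $[0,t_-]$, and $W=\max(U,\Theta/\Psi)$ on $[t_-,T]$.
- $B=U_p^2$ on $[0,t_p]$, and $B(t)=\max_{t_p\le t'\le t}W(t')^2e^{-\int_{t'}^tr}$ afterwards.

They satisfy

$$\dot W/W\ge\max(\lambda_\varphi,-c/2),\qquad \dot B/B\ge-r,\qquad W^2\le B\le U_p^2,\qquad W(T)=\Theta .\tag{5}$$

Put $\Sigma=\max_{[t_p,t_-]}SB$, which does not depend on $\theta$. We shall choose an amplitude scale $A>0$ such that

$$A^2\Sigma\lesssim1,\qquad\text{and verify that}\qquad U_p^2\ll\Sigma.\tag{6}$$

The vectors $e_+=(\varphi,\dot\varphi)(0)$ and $e_-=(\varphi,\dot\varphi)(T)/\varphi(T)$ are bounded and uniformly transverse. At times $0$ and $T$ we use coordinates $(u,v,z)$ defined by

$$(x_1,\dot x_1)=A(ue_++\sigma ve_-),\qquad (x_n,\dot x_n)_{n\ge3}=A\Theta^{-1}z,$$

where $\sigma=\Theta^{-1}\min(1,1/\Psi(0))$. A bar denotes the value after one period.

Finally, let $b^1$ be the solution, with $b^1(0)=b(0)$, of

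$$b^1_t=-\Gamma\big[(\tau_c+3m_0^2)b^1-b^1_{yy}-\xi m_0A^2u^2\varphi^2\sin^2ky\big].\tag{7}$$

Write $\langle b\rangle=b_0-b_2/2$, where $b_j$ is the coefficient of $\cos jky$.

**Lemma 2.** Assume (6). Let $u,v,z,\mu$ range over any fixed bounded complex set, and let $\|b(0)\|\lesssim A^2U_p^2$. Then the solution exists on $[0,T]$ and is analytic in these data. It satisfies

$$|\bar v|+\|\bar z\|\ll1,\qquad \|b(T)\|\lesssim A^2B(T),\qquad \|b(T)-b^1(T)\|\lesssim A^2B(T)/\Theta,$$

$$\bar u=\varsigma u\Big[\mu+k^2\int_0^T|\psi\varphi|\Big(2\xi m_0\langle b^1\rangle+\tfrac32\beta A^2u^2\varphi^2\Big)dt\Big]+O(\Theta^{-1/2}).\tag{8}$$

*Proof.* Put $V=\eta+A^2B$ and $V_p=V(t_p)=\max V$. We first show that

$$\Psi WV\lesssim1,\qquad V_p\ll\min(1,1/\Psi(0)).\tag{9}$$

By (6), $V_p\ll1$. Since $S$ does not increase after $t_-$, the weight $W$ equals $U$ up to a certain time and $\Theta/\Psi$ afterwards. On the first part, $\Psi W=S\le E$. There $SB\le\Sigma$, because $SB$ increases before $t_p$ and does not increase after $t_-$. On the second part, $\Psi WV=\Theta V\ll1$. This proves the first bound. It gives $S(t_p)V_p\lesssim1$, and the second bound follows from $\Psi(0)=S(0)\ll S(t_p)$.

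Now use the norms

$$|\epsilon|_W=\sup_t\frac{\|\epsilon(t)\|}{AW(t)},\qquad |b|_B=\sup_t\frac{\|b(t)\|}{A^2B(t)},$$

on balls of suitable radius $e^{o(T)}$. The linear propagator of (4) is $\lesssim e^{-\int r}$, and the terms $b^2$, $b^3$, $\epsilon^2b$ carry an extra factor $V_p$. By (5), Eq. (4) therefore determines $b$ from $\epsilon$ by contraction, with size and Lipschitz constant $\lesssim1$. Consequently $\|N\|\lesssim AVW$, with the corresponding Lipschitz estimate in $|\epsilon|_W$.

Insert this in Duhamel's formula for (3). By Lemma 1(d) and (5), the higher modes receive a contribution $\lesssim AV_pW$. The Green function of the first mode is

$$G(t,t')=\chi(t)\psi(t')-\varphi(t)\chi(t')/\mathcal W(t').$$

Its second term is $\lesssim\Phi(t)/\Phi(t')\le W(t)/W(t')$, so it contributes $\lesssim AV_pW$. Its first term is $\lesssim\Psi(t')/\Psi(t)$. For $t\le t_-$ this is again at most $W(t)/W(t')$. For $t\ge t_-$, (9) bounds its contribution by $A/\Psi(t)\le AW(t)/\Theta$. The Duhamel operator thus has size and Lipschitz constant $\lesssim1/\Theta$.

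Next consider the free terms. The linear solution with data $e_-$ is $a_1\chi+a_2\varphi$, with $a_1\lesssim\Psi(0)$ and $a_2\lesssim1$ by Lemma 1(b). So the free terms due to $v$ and $z$ have norm $\lesssim1/\Theta$. The contraction principle gives an analytic solution with

$$|\epsilon-Au\varphi\sin ky|_W\lesssim1/\Theta,\qquad |b-b^1|_B\lesssim1/\Theta .\tag{10}$$

At time $T$ we have, exactly,

$$\bar u=\sigma va_1+\frac{k^2}{A}\int_0^T\psi N_1\,dt,\qquad \sigma\bar v=\varphi(T)\Big[u+\sigma va_2-\frac{k^2}{A}\int_0^T\frac{\chi N_1}{\mathcal W}dt\Big].$$

The second expression is $\lesssim\Phi(T)+\Theta V_p$. This is $\ll\sigma$ by (9), because $\Phi(T)\le U(T)\ll1$ and $\Phi(T)\Psi(0)=e^{-cT}$. Similarly, $\|\bar z\|\lesssim e^{-cT/2}+\Theta^2V_p\ll1$.

In the first expression, substitute (10) into $N_1$ and discard the terms of second order in $V$. The error in $N_1$ is $\lesssim AVW/\Theta$, so by (9) the error in $\bar u$ is $\lesssim1/\Theta$. The remaining terms are those of (8). ∎

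## III. Driven ribbon with fast magnetization

We first vary the dc field with the ac field held fixed. Let $\Lambda_-$ be the mean of the negative part of $\lambda$, so that $\Lambda_-\ge0$.

**Theorem 1.** Let $\Gamma,\xi>0$, $\beta\ge0$, $0<\gamma\le2$, $\tau_c\le0$ and

$$\tau_\epsilon+k^2(1-\gamma^2/4)>\xi|\tau_c|.$$

There is an open set of fields $(h_{dc},h_{ac})$ with the following property. Fix a point of this set and hold $h_{ac}$ constant. For all small $\Omega$ there is a window $h_{dc}=\alpha_*-L\eta$, with $\alpha_*$ tending to the given dc field, in which the period map of (1), (2) takes the form

$$(u,w)\mapsto(Lu-u^3,\,0)+O(e^{-\theta T/2}).\tag{11}$$

Here $w$ collects all the other coordinates, and the estimate holds on any fixed bounded complex set of $(u,w,L)$. Moreover, for small $\Omega$:

(i) For every $n\ge0$, the ribbon has a stable oscillation of minimal period $2^nT$ on an interval of $L$. For all large $n$ these intervals are consecutive and are separated by supercritical period doublings at values $L_n$. The $L_n$ converge, and

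$$\frac{L_n-L_{n-1}}{L_{n+1}-L_n}\to\delta=4.669\ldots$$

(ii) For each fixed $L\in(1,3\sqrt3/2)$ there are two disjoint trapping regions, exchanged by $\epsilon\to-\epsilon$. For each fixed $L\in(3\sqrt3/2,3)$, a symmetric trapping region contains a hyperbolic set of positive entropy, whose orbits make excursions of the two signs in every prescribed order.

### A. Reduction to the cubic map

We need admissible drives with $\Lambda>\Lambda_-$. Choose the extremes of $h$ so that $q_{\min}=-5k^2$ and $q_{\max}$ is slightly above $\gamma^2k^2/4$. The hypothesis on $\tau_\epsilon$ makes this possible with $h>0$. Conditions (A1) and (A2) then hold. So does (A4), since $m_0$ and $\partial_\alpha m_0$ are positive.

For $\tau_c\le0$, $m_0^2$ is a concave function of $h$, so $q$ lies below its chord. Measure $s$ for the moment from the minimum of $h$, and take the limiting case $q_{\max}=\gamma^2k^2/4$. Then

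$$\lambda\ge k^2\big(\sqrt5\,|\sin\pi s|-\gamma/2\big).$$

Using $|\sin\pi s|\ge2\operatorname{dist}(s,\mathbb Z)$ to bound $\Lambda_-$, we get

$$\frac{\Lambda-\Lambda_-}{k^2}\ge\frac{2\sqrt5}{\pi}-\frac\gamma2-\frac{\gamma^2}{8\sqrt5}>0\qquad(\gamma\le2).$$

The strict inequality persists on an open set of drives.

Since $\lambda$ is symmetric about the extremes of $h$, we have $2\int_{s_p}^{s_-}|\lambda|ds\le\Lambda_-$. Therefore

$$\Sigma\ge S(t_-)U(t_-)^2\ge U_p^2e^{(\Lambda-\Lambda_-)T}\gg U_p^2 .$$

Scale the magnetization as $b=A^2U_p^2\Theta^{-1}\tilde b$ and put $w=(v,z,\tilde b)$. The initial value $b(0)$ then contributes $\lesssim1/\Theta$ to (8). Also $B(T)\ll U_p^2$, because $r>0$ and $W\ll U_p$ on $[t_-,T]$. Hence $\bar w\ll1$.

The rest of $b^1$ is $A^2u^2(\hat b_0+\hat b_2\cos2ky)$. By (7), $\hat b_0$ is driven by $+\Gamma\xi m_0\varphi^2/2$ and $\hat b_2$ by its negative. So $\hat b_0\ge0\ge\hat b_2$, and no cancellation can occur in

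$$C=k^2\int_0^T|\psi\varphi|\Big(2\xi m_0\langle\hat b\rangle+\tfrac32\beta\varphi^2\Big)dt .$$

On compact subsets of $[s_p,s_-)$, Lemma 1 gives $|\psi\varphi|\asymp S$ and $B\lesssim\hat b_0$. The exponents of $S$ and $B$ are continuous up to $s_-$, so $\Sigma\lesssim C$.

Thus $A=C^{-1/2}$ satisfies (6), and (8) becomes

$$\bar u=\varsigma u(\mu+u^2)+O(\Theta^{-1/2}).$$

Taking $\varsigma=-1$ and $\mu=-L$ gives (11).

### B. The period doubling route

The map $f_L(u)=Lu-u^3$ has a pitchfork at $L=1$ and period doublings at $L=2$ and $L=\sqrt5$. On $[0,\sqrt L]$ it is a full unimodal family, so it has attracting cycles of every period $2^n$. Any finite number of these persist under (11). The infinite cascade needs two further steps.

We use the following known facts [9]. Let $f_*$ be the Feigenbaum map, with $f_*(0)=1$ and $a=f_*(1)\approx-0.40$. Let $D$ be a thin complex neighborhood of $[-1,1]$.

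- On bounded analytic maps of $D$ with $f(0)=1$ and $f'(0)=0$, the doubling operator $R$ has $f_*$ as a hyperbolic fixed point. Its only unstable eigenvalue is $\delta$, which is simple.
- The renormalizations of an infinitely period doubled real quadratic-like map converge to $f_*$.
- Along the unstable manifold, attracting $2^n$-cycles succeed one another through supercritical doublings. The manifold is transverse to the doubling hypersurfaces and to the hypersurfaces of superattracting cycles.
- The sets $aD$, $f_*(aD)$ and the preimage of $aD$ under the right branch of $f_*$ are compactly contained in $D$.

**Step 1: the cubic family crosses the stable manifold transversally.** Let $L_\infty$ be the least infinitely period doubled parameter. Write the map in the conjugate form $L(u-u^3)$.

Let $\mathcal U$ be the region to the right of the left branch of the hyperbola $3(\operatorname{Re}u)^2-(\operatorname{Im}u)^2=1$, slit along $[2/\sqrt3,\infty)$. For real $L$, the map is a branched double cover of $\mathcal U$ onto the plane slit along $(-\infty,-2L/(3\sqrt3)]$. For $L>3/2$ this image contains the closure of $\mathcal U$. Truncating by a large disc gives a quadratic-like map, which persists for complex $L$ near $L_\infty$.

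Its filled Julia set $K$ contains $0$. It meets $-K$ only at $0$, because between the two branches of the hyperbola the map is univalent, with a contracting inverse.

Suppose that the straightening [10] is the real quadratic map with the superattracting $2^n$-cycle of the cascade. Then $K$ contains an invariant arc from $0$ to the critical value, with dynamics determined by $n$. This arc and its mirror image form the Hubbard tree of the cubic. A postcritically finite polynomial is determined up to affine conjugacy by its tree [10]. So at most one $L$ has this straightening.

For a large fixed $N_0$, the analytic curve $L\mapsto R^{N_0}f_L$ meets the stable manifold at $L_\infty$. The contact has finite order $j$, because $L_\infty$ is least. By the inclination lemma, for large $n$ the curve meets the hypersurface of superattracting $2^n$-cycles at $j$ distinct complex values near $L_\infty$. These values all have the straightening just described, with $n+N_0$ in place of $n$. Hence $j=1$.

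**Step 2: the other modes do not change the renormalization.** We adapt the finite dimensional argument of Collet, Eckmann and Koch [11], using the change of variable of de Carvalho, Lyubich and Martens [12].

Consider bounded analytic maps $F=(F^1,F^2)$ on $D\times\{\|w\|<1\}$, close to $F_*=(f_*,0)$. Normalize them by $F(0,0)=(1,0)$ and $\partial_uF^1(0,0)=0$. Put $H(u,w)=(F^1(u,w),w)$, invert it on the right branch, and define

$$\mathcal RF=\ell^{-1}\circ H\circ F\circ F\circ H^{-1}\circ\ell,\qquad \ell(u,w)=(u_0+\ell_0u,\;w_0+w/2).$$

The implicit function theorem fixes $(u_0,\ell_0,w_0)$ near $(0,a,0)$ so that $\mathcal RF$ is normalized. The operator $\mathcal R$ is analytic near $F_*$.

Note that $F\circ H^{-1}(u,w)=(u,F^2\circ H^{-1}(u,w))$, and that the second component vanishes at $F_*$. The first variation of $\mathcal R$ therefore involves only the values at $w=0$:

$$D\mathcal R(F_*)(\phi^1,\phi^2)=\big(DR(f_*)\,\phi^1(\cdot,0),\;2\phi^2(a\,\cdot,0)\big).$$

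Since $\phi^2(0,0)=0$, the $n$th power of the second block is $O((2|a|)^n)$, and $2|a|<1$. So $F_*$ is hyperbolic. It has the single unstable eigenvalue $\delta$ and the same unstable manifold as $f_*$.

By (11), the $2^{N_0}$th iterate of the period map, after affine normalization, is close to $(R^{N_0}f_L,0)$. By Cauchy's estimates it is also close in its dependence on $L$. Step 1 shows that this curve crosses the stable manifold of $F_*$ transversally. By the inclination lemma its renormalizations converge to the unstable manifold, with the parameter rescaled by $\delta$ at each step. This proves (i).

### C. Symmetry restoring crisis

The maximum of $f_L$ on $u>0$ is $u_m=2(L/3)^{3/2}$. For $1<L<3\sqrt3/2$ it lies below the zero $\sqrt L$. Hence $f_L$ maps an interval $[u',u'']$ into its interior, where $u'>0$ is small and $u''$ is just above $u_m$. The product of this interval with $\|w\|\le1$ traps the period map, and so does its mirror image.

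For $3\sqrt3/2<L<3$, the interval $[-u'',u'']$ is trapping, since $u_m^2<L+1$. Now $\sqrt L$ has a preimage on the increasing branch, and the backward orbit of that preimage tends to $0$. This gives an orbit homoclinic to $0$ along which $f_L'\ne0$. Its mirror image is a second one.

Both orbits are transversal and persist under (11). For $C^1$ maps of a Banach space, invertible or not, transversal homoclinic orbits generate a hyperbolic set that follows them in any order [13]. This proves (ii) and completes the proof of Theorem 1. ∎

## IV. Driven ribbon with slow magnetization

We now vary the ac field with the dc field held fixed.

**Theorem 2.** Fix $k$, $\beta$, $\Delta$ and $\tau_\epsilon>-k^2$. Take $\gamma$ sufficiently small, then $\xi$ sufficiently large, then any $\tau_c$ with $|\tau_c|\le2k^2/\xi$, and finally $\Gamma$ sufficiently small. There are $\Omega$, $h_{dc}$ and an interval of $h_{ac}$ in which the following occur as $h_{ac}$ increases.

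1. The flat state gives way to a stable $T$-periodic oscillation.
2. This oscillation undergoes a supercritical Neimark–Sacker bifurcation to an attracting two dimensional torus. The motion on the torus is quasiperiodic for a set of $h_{ac}$ of positive measure.
3. At a larger $h_{ac}$, the period map has a horseshoe.

### A. Reduction to a map with memory

In regime (S) we have $B=U_p^2$ and $\Sigma=EU_p^2\gg U_p^2$. Assume $m_0(s_p)>0$ and define

$$D_j(s)=e^{-g\int_{s_p}^s(\tau_c+3m_0^2+j^2k^2)},\qquad \rho_j=\rho_0e^{-gj^2k^2},$$

$$\mathcal K=\tfrac12\Gamma\xi m_0(s_p)\int_0^T\varphi^2dt,\qquad A^{-2}=2\xi k^2\mathcal N\mathcal K .$$

Then $\mathcal K\asymp U_p^2$, and (6) holds. The term containing $\beta$ in (8) is negligible, since $SU^2\ll EU_p^2$.

Write $b^1_0=A^2\mathcal KD_0y_0$ and $b^1_2=-A^2\mathcal KD_2y_2$. Equation (7) gives

$$\dot y_j=u^2\,\frac{m_0}{m_0(s_p)D_j}\,\frac{\varphi^2}{\int_0^T\varphi^2dt},\qquad j=0,2 .$$

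The last factor concentrates at $s_p$, so each $y_j$ jumps there by $u^2+o(1)$. The modes $j\ge4$, scaled by $A^2\mathcal K$, are simply multiplied by $\rho_j$.

By (8) and Lemma 1(c), the period map converges on bounded complex sets to

$$\bar u=\varsigma u\big[\mu+\kappa_0(y_0+u^2)+\kappa_2(y_2+u^2)\big],\qquad \bar y_j=\rho_j(y_j+u^2),\tag{12}$$

together with these contractions and $\bar v=\bar z=0$. The coefficients are

$$\kappa_0=\int m_0D_0\,d\nu,\qquad \kappa_2=\tfrac12\int m_0D_2\,d\nu .$$

The prompt feedback on $u$ has coefficient $\kappa_0+\kappa_2$. We now choose a drive for which it vanishes.

Scale $\hat m=\sqrt\xi\,m_0$, $\hat\tau=\xi\tau_c$, $\hat h=\xi^{3/2}h$ and $\hat g=g/\xi$. Then

$$\frac{d\hat m}{ds}=-\hat g(\hat\tau\hat m+\hat m^3-\hat h),\qquad q=\tau_\epsilon+k^2-\hat m^2 .$$

So $\lambda$, $\nu$, $D_0$ and $\rho_0$ are independent of $\xi$, while $D_2=D_0e^{-4\xi\hat gk^2(s-s_p)}$. We drop the common factor $\xi^{-1/2}$ from $\kappa_0$ and $\kappa_2$.

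Take $\hat h_{ac}=2\pi M/\hat g$ with $\hat g$ small. In the original phase of the drive, the implicit function theorem gives

$$\hat m=m_a-M\cos2\pi s+O(\hat g),\qquad \hat\tau m_a+m_a^3+\tfrac32M^2m_a=\hat h_{dc},$$

with derivatives in $s$ and in the parameters. This requires $r_a=\hat\tau+3m_a^2+\frac32M^2>0$. In that case $\rho_0=e^{-\hat gr_a+O(\hat g^2)}<1$.

Put $m_c^2=\tau_\epsilon+k^2-\gamma^2k^2/4$, which is positive for small $\gamma$. Consider the path of drives

$$m_a+M=(\tau_\epsilon+8k^2)^{1/2},\qquad -m_c<m_a-M\le0,$$

first at $\hat g=0$. On it $M^2>7k^2/4$, so $r_a>0$ whenever $|\hat\tau|\le2k^2$. Condition (A1) holds, and $q_{\min}=-7k^2$ gives (A2) for $\gamma<\sqrt2$. Since $\lambda\ge-c/2+k(-q)_+^{1/2}$, (A3) holds along the whole path for small $\gamma$.

At $m_a-M=0$ the integral $\int\hat m\,d\nu$ is positive. As $m_a-M\to-m_c$, the unnormalized mass of $\nu$ diverges logarithmically at the minimum of $\hat m$, so the integral tends to $-m_c$. We fix a compact part of the path on which it changes sign. For small $\hat g$, the coefficient $\kappa_0=\int\hat m\,d\nu+O(\hat g)$ also changes sign there.

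Now let $\xi\to\infty$ with $\hat g$ fixed. The weight $D_2\,d\nu$ concentrates at $s_-$, where $\hat m>0$. Hence $\kappa_2$ is positive and tends to zero, uniformly on the chosen part of the path. So there is a drive with

$$\kappa_2=-\kappa_0=\kappa>0,$$

and at this drive $\int\hat m\,d\nu$ is as small as we wish.

It remains to check (A4). At fixed $\hat h_{dc}$,

$$\partial_M\hat m=\hat m/M-(m_a/M+3Mm_a/r_a)+O(\hat g).$$

Thus $J$ is a positive multiple of $M^{-1}\int\hat m^2d\nu$ plus a small error, and is positive.

Choose $\varsigma=1$ and put $L=\mu$, which increases with $h_{ac}$. Put $\rho=\rho_0$ and $b=\kappa y_0$, rename $\sqrt{\kappa\rho}\,u$ as $u$, and use $\kappa y_2/\sqrt{\rho_2}$ in place of $y_2$. Up to $O(\sqrt{\rho_2})$, all the other coordinates are mapped to zero and (12) becomes

$$\bar u=u(L-b),\qquad \bar b=\rho b+u^2 .\tag{13}$$

Here $\rho$ is fixed and close to $1$, while $\rho_2\to0$ as $\xi\to\infty$. Choosing $\xi$ large and then $T=g/\Gamma$ large makes the period map as close to (13) as we wish, on any fixed bounded complex set. Equation (13) is an odd version of the delayed logistic map [14], with fading memory.

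### B. The quasiperiodic route

Put $d=1-\rho$. At $L=1$ a pitchfork creates the fixed points $u_*^2=d(L-1)$, $b=L-1$. Their Jacobian has trace $1+\rho$ and determinant $\rho+2d(L-1)$. They are therefore stable for $1<L<3/2$.

At $L=3/2$ the multipliers $\zeta,\zeta^{-1}$, with $\zeta+\zeta^{-1}=2-d$, cross the unit circle transversally. Since $0<\vartheta=\arg\zeta<\pi/3$, there is no strong resonance.

At this value put $u^2=u_*^2e^X$ and $b=(1+Y)/2$. To third order,

$$\bar X=X-Y-\tfrac14Y^2-\tfrac1{12}Y^3,\qquad \bar Y=\rho Y+d\big(X+\tfrac12X^2+\tfrac16X^3\big).$$

We seek the normal form $Z\mapsto\zeta Z(1+c_1|Z|^2)$, with

$$X=(Z+X_2Z^2+{\rm c.c.})+X_0|Z|^2+\cdots,\qquad Y=((1-\zeta)Z+Y_2Z^2+{\rm c.c.})+Y_0|Z|^2+\cdots .$$

The quadratic terms give $Y_0=-d/2$, $X_0=-1-d/2$ and

$$X_2=\frac{2\zeta^{-2}+\rho\zeta^{-1}-\zeta}{4(3-d)},\qquad Y_2=\frac{2\zeta^{-2}-d\zeta^{-1}-2}{4(3-d)} .$$

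Solvability of the resonant cubic terms gives

$$c_1=\frac{d\,[\zeta^{-2}Y_2-2\zeta^{-1}X_2+(1+d)\zeta^{-1}]}{4i\sin\vartheta},\qquad \operatorname{Re}c_1=-\frac3{16}d^2(1+d)<0 .$$

The bifurcation is thus supercritical.

A change $\delta L$ alters the logarithm of the multiplier by $d\,\delta L\,(1+i\cot\vartheta)$, to first order. The rotation angle on the invariant circle therefore shifts, to leading order, by

$$(\operatorname{Im}c_1-\cot\vartheta\operatorname{Re}c_1)|Z|^2=-\frac{d\,[1+o(1)]}{6\sin\vartheta}|Z|^2\qquad(d\to0),$$

which is nonzero.

All these conditions are open. For the full period map, the rest of the spectrum lies near zero. The center manifold and Neimark–Sacker theorems in Banach spaces [15] then give a family of attracting circles, which are tori of (1), (2). Close to the bifurcation they are as smooth as we wish, and their rotation number is not constant. By Herman's theorem [16], such a family is conjugate to an irrational rotation for a parameter set of positive measure. The pitchfork also persists, because of the symmetry $\epsilon\to-\epsilon$.

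Finally, take $L$ large in (13). The axis $u=0$ lies in the stable manifold of the origin. For $0\le u\le2\sqrt L$, the unstable manifold is a graph $b=O(u^2/L^2)$ with slope $O(u/L^2)$. Its image has $\bar b=u^2+O(1/L)$, so it crosses the line $b=L$ transversally, at a point where $\bar u\ne0$. The next image crosses the axis transversally.

We fix such an $L$ before choosing $\xi$. The homoclinic orbit then persists for the period map and gives a horseshoe [13]. This proves Theorem 2. ∎

## V. Discussion

In summary, the field equations of the ribbon have an infinite Feigenbaum cascade in the dc field, a symmetry restoring crisis, and quasiperiodic tori in the ac field. Neither a truncation nor a field dependent elastic constant is needed. A material of Theorem 2 with $-(\tau_\epsilon+k^2-\gamma^2k^2/4)/\xi<\tau_c\le0$ also satisfies Theorem 1, so it shows both routes.

Both follow from Eq. (8). When the magnetization keeps its sign and relaxes quickly, all cubic contributions add and the map is one dimensional. This holds even for $\beta=0$, so the magnetoelastic coupling alone can produce the cascade. When the magnetization is slow and reverses during the ringing, the prompt feedback can cancel, and only the delayed feedback remains. The tori are obtained with lower damping and stronger coupling, which is also the change of parameters made in the simulations of [2].

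The results have definite limits.

- They concern $p=1$, natural boundary conditions for $m$, and $\tau_\epsilon+k^2>0$. They do not cover the values $p=0.32$, $\tau_\epsilon=-1$ used in [2].
- The windows and the amplitudes are exponentially small in $1/\Omega$. We give no explicit threshold for $\Omega$, and other attractors may coexist.
- The cascade of Theorem 1 is traversed as the bias is lowered, whereas [1, 2] report it as the bias is raised.
- Chaos is proved in the form of hyperbolic sets. We have not proved that an attractor is chaotic, described how the tori break up, or computed a crisis exponent.

The mechanism uses only a stiffness that is swept slowly through instability and a second order parameter that relaxes. The same reduction should therefore apply to ferroelectric ribbons and magnetomartensites governed by equations of the form (1), (2).

## References

1. S. T. Vohra, F. Bucholtz, K. P. Koo and D. M. Dagenais, Phys. Rev. Lett. **66**, 2843 (1991), and the related experiments reviewed in [2].
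2. R. Sarmah and G. Ananthakrishna, arXiv:1303.6621; arXiv:1303.6602.
3. P. Holmes and J. Marsden, Arch. Ration. Mech. Anal. **76**, 135 (1981).
4. K. Lu, Q. Wang and L.-S. Young, Mem. Amer. Math. Soc. **224**, no. 1054 (2013).
5. N. Berglund and H. Kunz, arXiv:chao-dyn/9612015; arXiv:chao-dyn/9807025.
6. S.-Y. Kim and K. Lee, arXiv:chao-dyn/9510003.
7. S. V. Gonchenko, C. Simó and A. Vieiro, Nonlinearity **26**, 621 (2013).
8. M. Zworski, *Semiclassical Analysis* (AMS, 2012).
9. O. E. Lanford, Bull. Amer. Math. Soc. **6**, 427 (1982); J.-P. Eckmann and P. Wittwer, J. Stat. Phys. **46**, 455 (1987); C. T. McMullen, *Renormalization and 3-Manifolds which Fiber over the Circle* (Princeton, 1996); M. Lyubich, Ann. of Math. **149**, 319 (1999).
10. A. Douady and J. H. Hubbard, Ann. Sci. Éc. Norm. Supér. **18**, 287 (1985), and *Étude dynamique des polynômes complexes* (Orsay, 1984–85); A. Poirier, Fund. Math. **208**, 193 (2010).
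11. P. Collet, J.-P. Eckmann and H. Koch, J. Stat. Phys. **25**, 1 (1981).
12. A. de Carvalho, M. Lyubich and M. Martens, J. Stat. Phys. **121**, 611 (2005).
13. H. Steinlein and H.-O. Walther, J. Dynam. Differential Equations **2**, 325 (1990).
14. D. G. Aronson, M. A. Chory, G. R. Hall and R. P. McGehee, Commun. Math. Phys. **83**, 303 (1982).
15. G. Iooss, *Bifurcation of Maps and Applications* (North-Holland, 1979).
16. M. R. Herman, in Lecture Notes in Math. **597**, 271 (Springer, 1977).
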